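\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nv}{\nabla^{\mathrm v}}
\newcommand{\nh}{\nabla^{\mathrm h}}

\title[The X-ray transform of polynomially decaying tensors]{The X-ray
transform of polynomially decaying tensors on asymptotically conic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that near infinity of any asymptotically conic manifold of dimension
at least three, the geodesic X-ray transform determines symmetric tensors of
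every rank up to potential tensors, provided they decay to a finite polynomial
order depending only on the rank and the link. The theorems of Vasy--Zachos
and Jia--Vasy concern ranks at most two, require exponential-power decay, and
exclude conjugate points within distance $\pi/2$ on the link.

Under this last condition we also find a threshold for the order of decay
which is sharp on exactly conic ends. On asymptotically Euclidean manifolds,
decay $O(r^{-1-\epsilon})$ is enough in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n$. We regard a symmetric
covariant $m$-tensor $f$ as the function
$f(\theta)=f_{i_1\dots i_m}\theta^{i_1}\cdots\theta^{i_m}$ on $TM$. Its
geodesic X-ray transform is
\[
If(\gamma)=\int f(\dot\gamma(s))\,ds .
\]
For $m=2$ this operator appears when one linearizes the problem of recovering
a metric from the lengths of its geodesics. The symmetrized covariant
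derivative $d^s$ satisfies $d^sv(\dot\gamma)=\frac{d}{ds}v(\dot\gamma)$ along
geodesics, so $I$ annihilates the \emph{potential tensors} $d^sv$ with $v$
vanishing at the ends of $\gamma$. The inverse problem asks whether these make
up the whole kernel, a property called \emph{s-injectivity}. For $m=0$ we put
$v=0$, so that s-injectivity is injectivity.

We study this problem on the asymptotically conic manifolds of Melrose
\cite{Mel}. Thus $M$ is complete, and outside a compact set it is
$(r_0,\infty)_r\times Y$, with $Y$ closed and
\begin{equation}\label{eq:metric}
g=dr^2+r^2\tilde g(x),\qquad x=1/r,
\end{equation}
where $\tilde g(x)$ is a family of metrics on $Y$, smooth down to $x=0$. One
may also allow $\tilde g$ to contain $dx$, as in \cite{VZ,JV}; such metrics
can be brought to the form \eqref{eq:metric} by \cite[Lemma~2.2]{GLT}. With
$g_0=\tilde g(0)$, we call $(Y,g_0)$ the \emph{link} and
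$g_\infty=dr^2+r^2g_0$ the exact cone. If the link is the unit sphere, $g$ is
asymptotically Euclidean.

Energy methods allow polynomial decay, but need the absence of conjugate
points. Guillarmou, Lassas and Tzou \cite{GLT} proved global s-injectivity on
nontrapping asymptotically conic manifolds without conjugate points, for
tensors which are smooth down to $x=0$ and vanish there to order greater than
$n/2+1$; for $m\geq2$ they assume nonpositive curvature. See \cite{LRS} for
Cartan--Hadamard manifolds. These hypotheses are restrictive at a Euclidean
end, since nonflat asymptotically Euclidean metrics typically have conjugate
points \cite{GMT}.

A second line of work rests on convexity. Uhlmann and Vasy \cite{UV} inverted
the transform on functions, for $n\geq3$, on compact manifolds foliated by
strictly convex hypersurfaces. Stefanov, Uhlmann and Vasy \cite{SUV} treated
ranks one and two. De Hoop, Uhlmann and Zhai \cite{dHUZ} treated rank four, and
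pointed out that their proof adapts to other ranks. Vasy \cite{V} gave a
semiclassical form of the method. It was taken to conic ends by Vasy and Zachos
for functions, and by Jia and Vasy for one forms and 2-tensors.

\begin{thm}[Vasy and Zachos \cite{VZ}; Jia and Vasy \cite{JV}]\label{thm:JV}
Let $n\geq3$ and $m\leq2$, and assume that the link has no conjugate points
within distance $\leq\pi/2$. On a small collar neighborhood of infinity,
tensors in $e^{-C/x^{2p}}L^2$, with $p>0$ and $C$ large, are determined up to
potential tensors by their integrals over the geodesics in the collar.
\end{thm}

We remove the restrictions on the rank and on the link, and replace the
exponential weight by a power of $r$. We say that a tensor $f\in L^2_\loc$
\emph{decays to order $z$} if
\[
\rho^{-n}\int_{\{\rho<r<2\rho\}}|f|_g^2\,d\mathrm{vol}_g=O(\rho^{-2z}),
\qquad\rho\to\infty .
\]
This holds if $|f|_g=O(r^{-z})$, and also if $f\in r^{n/2-z}L^2_g$. For $z>1$
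such a tensor is integrable along almost every geodesic going to infinity
(Lemma~\ref{lem:int}).

\begin{defn}\label{def:sinj}
A \emph{convexly foliated neighborhood of infinity} is a set
$\Omega=\{\Psi>c\}$, where $\Psi\in C^\infty(M)$ tends to $+\infty$ at
infinity, and at every point of $\Omega$ we have $d\Psi\neq0$ and
$\nabla^2\Psi>0$ on $\ker d\Psi$. An example is $\{r>R\}$ with $R$ large. An
\emph{exterior geodesic} is one going to infinity in both directions.

Let $z>1$. We say that $I$ is \emph{s-injective at order $z$} on $m$-tensors
if the following holds for every such $\Omega$. Whenever
$f\in L^2_\loc(\Omega)$ is a symmetric $m$-tensor decaying to order $z$, and
$If(\gamma)=0$ for almost every exterior geodesic $\gamma$ contained in
$\Omega$, we have $f=d^sv$ on $\Omega$ for some $v\in H^1_\loc(\Omega)$
decaying to order $z-1$.
\end{defn}

The main result is the following.

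\begin{thm}\label{thm:main}
Let $n\geq3$ and $m\geq0$, and let $(Y,g_0)$ be any closed Riemannian manifold
of dimension $n-1$. There is a finite $z_0=z_0(m,Y,g_0)$ such that, on every
asymptotically conic manifold with link $(Y,g_0)$, $I$ is s-injective on
$m$-tensors at every order $z\geq z_0$.
\end{thm}

For the links in Theorem~\ref{thm:JV} we can say how much decay is needed. Let
$\E_m$ be the set of real $z>1$ for which there is a smooth symmetric
$m$-tensor $F\neq0$ on $Y$ with
\begin{equation}\label{eq:E}
\int_{-\pi/2}^{\pi/2}(\cos s)^{z+m-2}F(\Phi_sw)\,ds=0\qquad
\text{for all }w\in SY,
\end{equation}
where $\Phi_s$ is the geodesic flow of the link. Weighted transforms of this
kind are used in \cite{JSB,GLT} to recover Taylor series at $x=0$.

\begin{thm}\label{thm:sharp}
Let $(M,g)$ be asymptotically conic, $n\geq3$, $m\geq0$ and $z>1$.
\begin{enumerate}
\item If the link has no conjugate points within distance $\leq\pi/2$ and
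$\E_m\cap[z,\infty)=\emptyset$, then $I$ is s-injective on $m$-tensors at
order $z$.
\item If $g=g_\infty$ near infinity and $\E_m\cap[z,\infty)\neq\emptyset$,
then it is not.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:E}
Let $n\geq3$.
\begin{enumerate}
\item If the link has nonpositive sectional curvature, or weakly mixing
geodesic flow, then $\E_m=\emptyset$ for all $m$.
\item If the link has constant curvature $\kappa^2$, $\kappa>0$, then every
$z\in\E_m$ satisfies $z\leq(m+1)\kappa-m$. In particular $\E_m=\emptyset$ if
$\kappa\leq1$. For the round sphere with $\kappa>1$ we have
$(m+1)\kappa-m\in\E_m$.
\item If the link has no conjugate points at distance $<\pi$, then
$\E_0=\E_1=\emptyset$.
\end{enumerate}
\end{prop}

These two statements immediately give:

\begin{cor}\label{cor:euc}
On an asymptotically Euclidean manifold of dimension $n\geq3$, $I$ is
s-injective on tensors of every rank at every order $z>1$. The same holds if
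the link has constant curvature $\leq1$ or nonpositive curvature. For $m\leq1$
it holds whenever the link has no conjugate points at distance $<\pi$.
\end{cor}

There is also a global consequence.

\begin{cor}\label{cor:global}
Let $(M,g)$, $m$ and $z$ be as in Theorem~\ref{thm:main} or
Theorem~\ref{thm:sharp}(1). Suppose $M$ is connected and has a smooth function
with positive definite Hessian which tends to $+\infty$ at infinity. If
$f\in L^2_\loc(M)$ decays to order $z$ and $If=0$ almost everywhere, then
$f=d^sv$ on $M$, with $v\in H^1_\loc(M)$ decaying to order $z-1$.
\end{cor}

\begin{rmk}
The range $z>1$ in Corollary~\ref{cor:euc} is optimal, as the integrals can
diverge at $z=1$. By Theorem~\ref{thm:sharp}(2) and
Proposition~\ref{prop:E}(2), $z_0$ has to depend both on the link and on $m$.
Theorem~\ref{thm:main} is false for $n=2$: for every integer $k\geq2$ the
function $(x_1+ix_2)^{-k}$ integrates to zero over all lines missing the origin
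\cite{Hel}. We do not determine the best $z_0$ for general links with conjugate
points within distance $\pi/2$, and we do not discuss stability.
\end{rmk}

From \cite{UV,V,VZ,JV} we take the localization to nearly tangential
geodesics, the conjugation by a weight, the anisotropic semiclassical scaling,
and the division of ellipticity into fiber infinity and finite points. We apply
them to the foliation by $t=\log r$, for which the weight is a large power of
$r$. There are three further points. First, the distant part of the normal
operator is only estimated in norm, by velocity averaging in the sense of
\cite{GLPS}, and this estimate is insensitive to conjugate points. Second, we
fix the gauge by approximating the half-ray transform by a polynomial in each
fiber, which makes the symbol calculation short in every rank. Third, a gauge
fixed element of the kernel decays faster than was assumed. Iterating this gain
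takes the place of an artificial boundary.

Section~\ref{sec:avg} contains the analytic lemmas, and Section~\ref{sec:geom}
describes the geodesics and the half-ray transform. In Section~\ref{sec:normal}
we show that the gauge fixed normal operator is elliptic, and prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:global}. In
Section~\ref{sec:threshold} we prove Theorem~\ref{thm:sharp} and
Proposition~\ref{prop:E}.

\section{Averaging operators along geodesics}\label{sec:avg}

Let $Z$ be an $n$-manifold with a torsion free connection $\nabla$ and an
unrelated Riemannian metric $G$. Let $\varpi:S\to Z$ be the unit sphere bundle
of $G$. The geodesics of $\nabla$, parametrized by $G$-arclength $\sigma$,
define a flow $\varphi_\sigma$ on $S$, with generator $V$. For
$a\in C_c^\infty([0,\infty)\times S)$, supported where the flow is defined, put
\[
K_aU(p)=\int_{S_p}\int_0^\infty a(\sigma,\theta)U(\varphi_\sigma\theta)
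\,d\sigma\,d\theta,\qquad P_af=K_a(f\circ\varpi).
\]
We state the results for functions. They apply to tensors componentwise.

\subsection{Pseudodifferential behavior}
The first lemma is standard; compare \cite{SU,UV}.

\begin{lemma}\label{lem:psdo}
Suppose that the maps
$(0,\infty)\times S_p\ni(\sigma,\theta)\mapsto\varpi\varphi_\sigma\theta$ are
local diffeomorphisms on the support of $a$. This means that there are no
conjugate points there, and it holds if $a$ is supported in small $\sigma$.
Then $P_a$ is a classical pseudodifferential operator of order $-1$, with
principal symbol
\[
\int_{S_p}a(0,\theta)\frac{i}{\zeta\cdot\theta+i0}\,d\theta .
\]
It depends continuously on $(a,\nabla,G)$. Continuity in the norm of
$\mathcal L(H^l,H^{l+1})$ involves only finitely many derivatives of these data.
\end{lemma}

\begin{proof}
In coordinates, $\varpi\varphi_\sigma\theta-p=\sigma(\theta+\sigma E)$ with $E$
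smooth. For small $\sigma$, the map from $(\sigma,\theta)$ to the polar
coordinates $(\varrho,\vartheta)$ of this vector is therefore a diffeomorphism
up to $\sigma=0$. This part of the kernel is
$\varrho^{1-n}e(p,\varrho,\vartheta)$, with $e$ smooth in $\varrho\geq0$. Its
Taylor expansion in $\varrho$ gives, by Fourier transform, a classical symbol
of order $-1$. The leading term is as stated because
$\int_0^\infty e^{i\sigma\tau}d\sigma=i(\tau+i0)^{-1}$. For $\sigma$ away from
zero, a partition of unity and a change of variables give a smooth kernel. All
these changes of variables depend continuously on the data.
\end{proof}

\subsection{An estimate allowing conjugate points}
Assume now bounded geometry: each point is the center of a coordinate ball of a
fixed radius, in which $G$, $G^{-1}$ and the Christoffel symbols of $\nabla$
are uniformly bounded with all derivatives. The flow is then complete. By
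Gronwall's inequality, the derivatives of $\varphi_\sigma$ of order $\leq l$
are bounded by $C_le^{C_l|\sigma|}$. A ball of radius $j$ is covered by
$Ce^{Cj}$ unit balls.

\begin{lemma}\label{lem:far}
There are $l_0=l_0(n)$ and $C$, the latter depending on finitely many of the
bounds above, with the following property. If $a$ is supported in
$\{|\sigma-j|\leq1\}$, $j\geq0$, and over a ball of radius $2$, then
\[
\|P_af\|_{H^1}\leq Ce^{Cj}\|a\|_{C^{l_0}}\|f\|_{L^2(D)},\qquad
D=\{\varpi\varphi_\sigma\theta:(\sigma,\theta)\in\operatorname{supp}a\}.
\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ so that Lemma~\ref{lem:psdo} applies uniformly to amplitudes
supported in $\sigma\leq2\epsilon$, and call these amplitudes short. We first
show that for short $b$,
\begin{equation}\label{eq:half}
K_b:H^l(S)\to H^{l+1/2}(Z),\qquad -1\leq l\leq1 .
\end{equation}
We have
\[
K_b^*f(\theta)=\int_0^\infty b^*(\sigma,\theta)f(\varpi\varphi_{-\sigma}\theta)
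\,d\sigma,
\]
where $b^*$ is $\overline{b(\sigma,\varphi_{-\sigma}\theta)}$ times a positive
Jacobian. In $K_bK_b^*f$ the function $f$ is evaluated at
$\varpi\varphi_{\sigma-\sigma'}\theta$. Split the integral at $\sigma=\sigma'$
and use $\varpi\varphi_{-\sigma}\theta=\varpi\varphi_\sigma(-\theta)$. This
gives $K_bK_b^*=P_c$ with $c$ short. By Lemma~\ref{lem:psdo}, $K_b^*$ maps
$H^{-1/2}$ to $L^2$, which is the case $l=0$.

A derivative of $K_bU$ is a finite sum of terms $K_{b'}(D'U)$, with $D'$ a
differential operator of order $\leq1$. This gives $l=1$. Conversely, by the
chain rule and integration by parts in the fiber, $K_b(D'U)$ is a finite sum of
terms $D''K_{b''}U$ with $D''$ of order $\leq1$. This gives $l=-1$, and
\eqref{eq:half} follows by interpolation.

Let $\beta(\sigma)$ be a short cutoff with $\beta(0)=1$. Then
$U=-\int_0^\infty(\beta'U+\beta VU)\circ\varphi_\sigma\,d\sigma$. For $U$
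supported over a ball of radius $2$, \eqref{eq:half} therefore gives the
averaging estimate
\begin{equation}\label{eq:average}
\Big\|\int_{S_p}U\,d\theta\Big\|_{H^1}\leq
C\big(\|U\|_{H^{1/2}}+\|VU\|_{H^{1/2}}\big).
\end{equation}

By a partition of unity in $\sigma$ and Lemma~\ref{lem:psdo}, it remains to
treat $a$ supported in $\sigma_0-\epsilon<\sigma<\sigma_0$, where
$\epsilon\leq\sigma_0\leq j+2$. Put
$U(\theta)=\int a(\sigma,\theta)f(\varpi\varphi_\sigma\theta)\,d\sigma$. Then
\[
U=(K_b^*f)\circ\varphi_{\sigma_0},\qquad
b^*(\sigma,\theta)=a(\sigma_0-\sigma,\varphi_{-\sigma_0}\theta).
\]
By the dual of \eqref{eq:half} with $l=-1/2$, $K_b^*$ maps $L^2$ to $H^{1/2}$.
The derivatives of $b$, the number of unit balls needed to cover its support,
and the pullback by $\varphi_{\sigma_0}$ on $H^{1/2}$ each cost a factor
$Ce^{Cj}$. The function $VU$ has the same form as $U$, with amplitude
$Va-\partial_\sigma a$. Now apply \eqref{eq:average}, and note that $P_af$
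depends only on $f|_D$.
\end{proof}

\section{The geodesics and the half-ray transform}\label{sec:geom}

The operator $d^s$ and the condition $If=0$ involve only the connection. It is
convenient to allow general connections, since they can be glued together.

\subsection{Semiclassical rescaling}
Let $Z=\R_t\times Y$ and
\[
G_h=h^{-2}dt^2+h^{-1}g_0,\qquad 0<h\leq1 .
\]
A torsion free connection $\nabla$ on $Z$ is \emph{admissible} if its
difference from the Levi-Civita connection of $G_1$ is bounded with all
derivatives, and
\[
\nabla^2t\geq c_0g_0\quad\text{on }\ker dt,\qquad\text{for some }c_0>0 .
\]
The connection $\nabla^\infty$ of $g_\infty=e^{2t}G_1$, $t=\log r$, is
admissible: it is invariant under translation in $t$, and the Hessian of $t$ is
$g_0-dt^2$. On $Z$, a geodesic is called exterior if $t\to+\infty$ at both of
its ends. In statements about an admissible connection, all constants depend
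only on $m$, $(Y,g_0)$, $c_0$ and bounds for finitely many derivatives of the
connection.

Around $p\in Z$ introduce coordinates $q=(q^0,q')\in\R\times\R^{n-1}$ by
\[
t=t(p)+hq^0,\qquad y=\exp_{y(p)}(h^{1/2}q'),
\]
using an orthonormal frame at $y(p)$. Write tangent vectors as
$\theta=(\lambda,\omega)$; in particular $\lambda=h^{-1}dt(\theta)$. The
rescaling leaves the Christoffel symbols $\Gamma^0_{ij}$, $i,j\geq1$,
unchanged, and multiplies each of the others by $h^{1/2}$, $h$ or $h^{3/2}$.
Hence $(Z,\nabla,G_h)$ has bounded geometry, uniformly in $h$. Moreover, on
each fixed ball in $q$ and up to errors $O(h^{1/2})$ in each $C^l$, the metric
$G_h$ is Euclidean and $\nabla$ is the \emph{model connection} $\nabla^\alpha$,
whose geodesic equations are
\begin{equation}\label{eq:model}
\ddot q^0=\alpha(\dot q'),\qquad\ddot q'=0 .
\end{equation}
Here $\alpha$ is the quadratic form $\nabla^2t(p)|_{\ker dt}$. It lies in a
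fixed compact set $\mathcal K$ of forms with $\alpha(\omega)\geq c_0|\omega|^2$.
We use the notation of Section~\ref{sec:avg} with $G=G_h$. The next two lemmas
also hold, with the same proofs, for $\nabla^\alpha$ on Euclidean $\R^n$, with
$q^0$ in place of $t/h$.

\begin{lemma}\label{lem:escape}
If $h$ is small and $\theta\in S_p$ has $\lambda\geq-1/2$, then
\[
t(\varpi\varphi_\sigma\theta)\geq t(p)+h(\sigma/2-2/c_0),\qquad\sigma\geq0 .
\]
\end{lemma}

\begin{proof}
In the coordinates centered at the current point of the geodesic,
\[
\frac{d\lambda}{d\sigma}=(1-\lambda^2)\alpha(\omega)+O(h^{1/2})
\geq c_0(1-\lambda^2)^2-Ch^{1/2}.
\]
For small $h$ this is at least $c_0/2$ when $|\lambda|\leq1/2$. So
$\lambda\geq-1/2$ for all $\sigma\geq0$, and $\lambda\geq1/2$ for
$\sigma\geq2/c_0$. Integrate $dt/d\sigma=h\lambda$.
\end{proof}

\subsection{The half-ray transform}
Let $\gamma_\theta$ be the affinely parametrized geodesic with initial velocity
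$\theta$. Integrating over its maximal forward extension, set
\[
u^f(\theta)=\int_{s\geq0}f(\dot\gamma_\theta(s))\,ds
=\int_0^\infty W(\sigma,\theta)f(\varphi_\sigma\theta)\,d\sigma,
\qquad W=|\dot\gamma_\theta|_{G_h}^{m-1}.
\]
The function $\partial_\sigma\log W$ is the pullback by $\varphi_\sigma$ of a
function on $S$ with uniformly bounded derivatives. Thus the derivatives of $W$
of order $\leq l$ are bounded by $C_le^{C_l\sigma}$. Choose
$\psi\in C_c^\infty((-1,1))$ with $\sum_{j\geq0}\psi(\sigma-j)=1$ for
$\sigma\geq0$. Let $u^f_j$ be the last integral with $\psi(\sigma-j)$ inserted.

Let $B(p)$ be the unit ball of $G_h$ centered at $p$. With all norms taken with
respect to $G_h$, and with a constant $\Lambda>0$, put
\[
[f]_{h,T}=\sup_{t(p)\geq T}e^{\Lambda(t(p)-T)/h}\|f\|_{L^2(B(p))}.
\]
Define $[f]^1_{h,T}$ in the same way with $H^1$ in place of $L^2$. These
quantities involve $f$ only on $\{t>T-h\}$. Let $L_0=3+2/c_0$.

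\begin{lemma}\label{lem:tail}
If $\Lambda$ is large enough, the following holds for all small $h$.
\begin{enumerate}
\item Let $b$ be a smooth tensor valued function on $S$, supported in
$|\lambda|\leq1/2$. For $t(p)\geq T+L_0h$,
\[
\Big\|\int b\,u_j^f\,d\theta\Big\|_{H^1(B(p))}\leq
C\|b\|_{C^{l_0}}\,e^{-j}\,e^{-\Lambda(t(p)-T)/h}\,[f]_{h,T}.
\]
\item Suppose $[f]_{h,T}$ and $[v]^1_{h,T}$ are finite, with $v$ of rank $m-1$.
For almost every geodesic, at an end where $t\to+\infty$, the function
$f(\dot\gamma)$ is integrable and $v(\dot\gamma)\to0$. In particular
$u^{d^sv}=-v$ on almost all such half geodesics in $\{t>T\}$, and $Id^sv=0$ on
almost all exterior geodesics in $\{t>T\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut off to the ball of radius $2$ about $p$ and apply Lemma~\ref{lem:far}. By
Lemma~\ref{lem:escape}, the set $D$ lies in $\{t\geq t(p)+h(j/2-L_0)\}$. It is
covered by $Ce^{Cj}$ unit balls with centers in $D$. We obtain the estimate in
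(1) with $e^{(C_1-\Lambda/2)j}$ in place of $e^{-j}$, where $C_1$ does not
depend on $\Lambda$, $b$ or $h$. Take $\Lambda\geq2C_1+2$.

Use the Jacobian bound for $\varphi_\sigma$ in place of Lemma~\ref{lem:far}.
The same summation shows that $Wf(\varphi_\sigma\theta)$ is integrable in
$\sigma$ for almost every $\theta$ with $\lambda\geq-1/2$ and $t>T+L_0h$. Since
the flow preserves null sets, this proves the claim about $f$. It applies
equally to $Wv(\varphi_\sigma\theta)=v(\dot\gamma)$ and to its
$\sigma$-derivative $Wd^sv(\varphi_\sigma\theta)$. Both being integrable,
$v(\dot\gamma)\to0$.
\end{proof}

We fix such a $\Lambda$ from now on.

\subsection{Geodesics at the conic end}\label{sec:compact}
Return to the metric \eqref{eq:metric}. As in \cite{GLT}, reparametrize
geodesics by $d\bar s=x^2ds$; compare also \cite{MZ}, and \cite{EG} for
hyperbolic ends. With primes denoting $\bar s$-derivatives, the geodesic
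equations become
\begin{equation}\label{eq:bar}
\begin{gathered}
x''=-x\,\tilde g(y',y')+\tfrac12x^2(\partial_x\tilde g)(y',y'),\\
y''+\tilde\Gamma(y',y')+x'\,\tilde g^{-1}(\partial_x\tilde g)\,y'=0,
\end{gathered}
\end{equation}
where $\tilde\Gamma$ are the Christoffel symbols of $\tilde g(x)$. After
extending $\tilde g$ to $x<0$, these are the geodesic equations of a connection
$\bar\nabla$ which is smooth across $x=0$.

For a unit speed geodesic, $(x')^2+x^2\tilde g(y',y')=1$. If it goes to
infinity, then $r$ grows linearly in $s$, because $\nabla^2r^2=2g+O(x)$. So it
reaches $x=0$ at a finite $\bar s$. Since
$\tilde g(y',y')'=-x'(\partial_x\tilde g)(y',y')$, the velocity stays bounded,
and the curve crosses $x=0$ with $x'=-1$. For $\omega\in TY$ put
$\tilde f(\lambda,\omega)=x^{-2}f(\lambda x^2\partial_x+x\omega)$ in $x>0$, and
$\tilde f=0$ in $x\leq0$. Then
\begin{equation}\label{eq:barint}
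f(\dot\gamma)\,ds=\tilde f(x',xy')\,d\bar s,\qquad
\int|\tilde f|\,dx\,dy\simeq\int|f|_g\,dr\,dy .
\end{equation}

\begin{lemma}\label{lem:int}
Let $z>1$. If $f$ decays to order $z$, then $|f|_g$ is integrable at infinity
along almost every geodesic going to infinity. If $v\in H^1_\loc$ and $d^sv$
decay to orders $z-1$ and $z$, then $v(\dot\gamma)\to0$ along almost every such
geodesic.
\end{lemma}

\begin{proof}
Summing over dyadic shells shows that $\tilde f$ is integrable near $x=0$. The
geodesic flow of $\bar\nabla$ consists of local diffeomorphisms, so the first
claim follows from Fubini's theorem. Apply it to $d^sv$ and $v/r$. Then
$v(\dot\gamma)$ has a limit, which must be zero as $\int ds/r=\infty$.
\end{proof}

\section{The gauge fixed normal operator}\label{sec:normal}

Let $\nabla$ be admissible. Fix an even $\chi\in C_c^\infty((-1/2,1/2))$ with
$\chi\geq0$ and $\chi(0)>0$. For a function $u$ on $S_p$, let $\Pi_ku$ be the
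symmetric $k$-tensor at $p$ nearest to $u$ in
$L^2(S_p,\chi(\lambda)d\theta)$, and let $\Pi_{-1}=0$. Then
$\Pi_ku=\int bu\,d\theta$, with $b$ as in Lemma~\ref{lem:tail} and bounded in
$C^{l_0}$ uniformly in $h$. For an integer $k\geq m$ of the same parity as $m$,
to be chosen below, define
\[
N_hf=\Pi_ku^f,\qquad Q_hf=\Pi_{m-1}u^f,\qquad A_h=(N_h,Q_h).
\]
Since $If(\gamma_\theta)=u^f(\theta)+(-1)^mu^f(-\theta)$ and $u^{d^sv}=-v$,
\begin{equation}\label{eq:gauge}
N_hf=\tfrac12\Pi_kIf,\qquad Q_hd^sv=-v .
\end{equation}
Thus $N_h$ is a localized normal operator. Our gauge condition is $Q_hf=0$, and
it is arranged by replacing $f$ with $f+d^sQ_hf$.

\subsection{Ellipticity at fiber infinity}
By Lemma~\ref{lem:psdo}, the part of $A_h$ coming from small $\sigma$ is
pseudodifferential. Its principal symbol at $\zeta\neq0$ sends a symmetric
$m$-tensor $\mathsf f$ to
\begin{equation}\label{eq:symbol}
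(\Pi_k,\Pi_{m-1})\frac{i\,\mathsf f(\theta)}{\zeta\cdot\theta+i0}.
\end{equation}

\begin{lemma}\label{lem:infinity}
If $n\geq3$, the map \eqref{eq:symbol} is injective for every choice of $k$.
\end{lemma}

\begin{proof}
Let $\mathsf f$ be in the kernel. Pair the first component with the polynomial
$\mathsf f(\theta)|\theta|^{k-m}$ and take real parts. This gives
\[
\int\chi(\lambda)|\mathsf f(\theta)|^2\delta(\zeta\cdot\theta)\,d\theta=0 .
\]
As $n\geq3$, the hyperplane $\zeta^\perp$ contains a unit vector with
$\lambda=0$. So $\mathsf f$ vanishes on a nonempty open subset of
$\zeta^\perp$, and hence $\mathsf f=(\zeta\cdot\theta)\mathsf v$ with
$\mathsf v$ of rank $m-1$. The second component is then $i\mathsf v$, so
$\mathsf f=0$.
\end{proof}

\subsection{Ellipticity at finite points}
Let $A^\alpha$ be the operator defined like $A_h$, but for the model
\eqref{eq:model} on Euclidean $\R^n$. It commutes with translations. The model
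geodesics from the origin are
\[
\gamma_\theta(s)=\big(s\lambda+s^2\alpha(\omega)/2,\ s\omega\big).
\]
The map $s\theta\mapsto\gamma_\theta(s)$ is a polynomial diffeomorphism of
$\R^n$ with polynomial inverse, and on the support of $\chi$ the factor
$e^{-\Lambda\gamma^0_\theta(s)}$ has Gaussian decay. Thus the convolution
kernel of $e^{\Lambda q^0}A^\alpha e^{-\Lambda q^0}$ is the sum of a Schwartz
function and a compactly supported kernel covered by Lemma~\ref{lem:psdo}. This
operator is therefore a Fourier multiplier. Its symbol
$\mathsf a_k(\alpha,\zeta)$ is classical of order $-1$, is continuous in
$\alpha$ as a symbol, and has principal part \eqref{eq:symbol}.

\begin{lemma}\label{lem:finite}
There are $k$ and $c>0$ such that
$|\mathsf a_k(\alpha,\zeta)\mathsf f|\geq c\langle\zeta\rangle^{-1}|\mathsf f|$
for all $\alpha\in\mathcal K$, all $\zeta\in\R^n$ and all $\mathsf f$.
\end{lemma}

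\begin{proof}
On the sphere, $k$-tensors are a subspace of $(k+2)$-tensors. So $\mathsf a_k$
is a fixed linear function of $\mathsf a_{k+2}$, and the kernels decrease with
$k$. Lemma~\ref{lem:infinity} with $k=m$ gives the estimate for every $k$
outside one compact set of $(\alpha,\zeta)$. Injectivity is an open condition.
By compactness, it suffices to show that for fixed $(\alpha,\zeta)$ a tensor
$\mathsf f$ in the kernel of all the $\mathsf a_k(\alpha,\zeta)$ is zero.

Write $\zeta=(\xi,\eta)$, $\mu=\Lambda-i\xi$ and
$\ell(q)=-\mu q^0+i\eta\cdot q'$. Then $\mathsf a_k(\alpha,\zeta)\mathsf f$ is
the value of $A^\alpha(e^\ell\mathsf f)$ at $q=0$. For a constant tensor
$\mathsf v$,
\[
d^s(e^\ell\mathsf v)=e^\ell\big(-\mu\lambda+i\eta\cdot\omega
+\alpha(\omega)\partial_\lambda\big)\mathsf v .
\]
Since $\mu\neq0$, we can remove the positive powers of $\lambda$ from
$\mathsf f$ one at a time, starting with the highest. This yields
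\[
e^\ell\mathsf f=d^s(e^\ell\mathsf v)+e^\ell\mathsf f_0(\omega).
\]
By \eqref{eq:gauge} and parity, $\theta\mapsto I(e^\ell\mathsf f)(\gamma_\theta)$
is orthogonal to all polynomials in $L^2(\chi\,d\theta)$. It therefore vanishes
where $\chi>0$. At $\lambda=0$ this says
\[
0=\mathsf f_0(\omega)\int_\R e^{-\mu\alpha(\omega)s^2/2+is\eta\cdot\omega}ds
=\mathsf f_0(\omega)\Big(\frac{2\pi}{\mu\alpha(\omega)}\Big)^{1/2}
e^{-(\eta\cdot\omega)^2/(2\mu\alpha(\omega))}.
\]
Hence $\mathsf f_0=0$. The second component of
$\mathsf a_k(\alpha,\zeta)\mathsf f$ is now $-\mathsf v$, so $\mathsf f=0$.
\end{proof}

Fix this $k$; note that $\Lambda$ was chosen independently of it. The symbols
$(\mathsf a_k^*\mathsf a_k)^{-1}\mathsf a_k^*$ are of order $1$, uniformly in
$\alpha\in\mathcal K$. Their Fourier multipliers map $H^1$ to $L^2$, and have
kernels which are smooth and rapidly decreasing away from the origin. So for
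compactly supported $f\in L^2(\R^n)$,
\begin{equation}\label{eq:left}
\|f\|_{L^2(\{|q|<2\})}\leq C\sup_{q\in\R^n}\langle q\rangle^{-1}
e^{\Lambda q^0}\|A^\alpha f\|_{H^1(B(q))}.
\end{equation}

\subsection{Improvement of decay}

\begin{prop}\label{prop:gain}
There are $\delta>0$ and $C$ such that the following holds for all small $h$
and all $T$. If $[f]_{h,T}<\infty$ and $A_hf=0$ on $\{t>T+L_0h\}$, then
\[
[f]_{h/(1+\delta),T}\leq C[f]_{h,T}.
\]
\end{prop}

\begin{proof}
We claim that there is $L$ such that for small $h$,
\begin{equation}\label{eq:contract}
e^{\Lambda(t(p)-T)/h}\|f\|_{L^2(B(p))}\leq\tfrac12[f]_{h,T}
\qquad\text{when }t(p)\geq T+Lh .
\end{equation}
Let $R$ and $J$ be large, and put $L=R+J+L_0+10$. Fix $p$ as in
\eqref{eq:contract}, normalize $f$ by $[f]_{h,T}=e^{\Lambda(t(p)-T)/h}$, and
use the coordinates $q$ centered at $p$. Below, $h$ is small depending on $R$
and $J$, while $C$ is independent of $R$ and $J$.

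Let $f_0$ equal $f$ on $\{|q|\leq R+J+5\}$ and zero on the rest of $\R^n$. Then
$\|f_0\|_{L^2(B(q))}\leq Ce^{-\Lambda q^0}$ for all $q$. By
Lemma~\ref{lem:tail} for the model,
\[
e^{\Lambda q^0}\|A^\alpha f_0\|_{H^1(B(q))}\leq C\qquad\text{for all }q .
\]
For $|q|\leq R$ we do better. Split the operators according to $j\leq J$ and
$j>J$ in $u^f=\sum_ju^f_j$. On $B(q)$ we have $A_hf=0$ and
$A_{h,\leq J}f=A_{h,\leq J}f_0$, so
\[
A^\alpha f_0=(A^\alpha_{\leq J}-A_{h,\leq J})f_0+A^\alpha_{>J}f_0-A_{h,>J}f .
\]
By Lemma~\ref{lem:tail}, the last two terms are bounded by
$Ce^{-J}e^{-\Lambda q^0}$ in $H^1(B(q))$. The model has no conjugate points,
and the data defining $A_{h,\leq J}$ converge to those of the model. By
Lemma~\ref{lem:psdo}, the first term tends to zero in $H^1(B(q))$ as $h\to0$,
uniformly in $p$, $f$ and $|q|\leq R$. Now \eqref{eq:left} gives
\[
\|f\|_{L^2(B(p))}\leq C(R^{-1}+e^{-J})+o(1),\qquad h\to0 .
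\]
Choosing first $R$ and $J$, and then the upper bound for $h$, proves
\eqref{eq:contract}.

Apply \eqref{eq:contract} successively with $T,T+Lh,T+2Lh,\dots$. With
$\delta=(\log2)/(\Lambda L)$, we get
\[
\|f\|_{L^2(B(p))}\leq2e^{-(1+\delta)\Lambda(t(p)-T)/h}[f]_{h,T},
\qquad t(p)\geq T .
\]
The proposition follows, since $G_h\leq G_{h/(1+\delta)}\leq(1+\delta)^2G_h$.
\end{proof}

Say that a tensor on $Z$ has \emph{rate $\tau$} in $L^2$, or in $H^1$, if its
norm on $\{T<t<T+1\}$ with respect to $G_1$ is $O(e^{-\tau T})$ as
$T\to+\infty$.

\begin{prop}\label{prop:cyl}
Let $n\geq3$ and let $\nabla$ be admissible. There are $\tau_0$ and $C_*$ with
the following property. Suppose $f\in L^2_\loc(\{t>T\})$ has rate
$\tau\geq\tau_0$ in $L^2$, and $If=0$ on almost all exterior geodesics in
$\{t>T\}$. Then $f=d^sv$ on $\{t>T+C_*/\tau\}$, where $v\in H^1_\loc$ has rate
$\tau$ in $H^1$.
\end{prop}

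\begin{proof}
Choose $\tau_0$ so that the preceding results hold for $h\leq\Lambda/\tau_0$.
Put $h_i=(1+\delta)^{-i}\Lambda/\tau$, $T_0=T+2h_0$ and $T_{i+1}=T_i+L_0h_i$.
Then $T_i$ increases to $T_\infty=T+C_*/\tau$, for a constant $C_*$. Starting
from $f_0=f$, which has $[f_0]_{h_0,T_0}<\infty$, define
\[
v_i=Q_{h_i}f_i,\qquad f_{i+1}=f_i+d^sv_i\qquad\text{on }\{t>T_{i+1}-h_i\}.
\]
Assume that $[f_i]_{h_i,T_i}<\infty$, and that $If_i=0$ on almost all exterior
geodesics in $\{t>T_i\}$. By Lemma~\ref{lem:tail},
\[
[v_i]^1_{h_i,T_{i+1}}+[f_{i+1}]_{h_i,T_{i+1}}\leq C[f_i]_{h_i,T_i},
\]
and $If_{i+1}=0$ on almost all exterior geodesics in $\{t>T_{i+1}\}$. By
\eqref{eq:gauge} and Lemma~\ref{lem:escape}, $A_{h_i}f_{i+1}=0$ on
$\{t>T_{i+1}+L_0h_i\}$. Proposition~\ref{prop:gain} gives
\[
[f_{i+1}]_{h_{i+1},T_{i+1}}\leq C[f_i]_{h_i,T_i},
\]
with $C$ independent of $i$, and the induction continues.

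Passing from $G_{h_i}$ to $G_1$ costs a fixed power of $h_i$. So for
$T'>T_\infty$, the $G_1$-norms on $\{T'<t<T'+1\}$ satisfy
\[
\|f_i\|_{L^2}+\|v_i\|_{H^1}\leq
C^{i+1}h_i^{-C}e^{-\tau(1+\delta)^i(T'-T_\infty)}[f]_{h_0,T_0}.
\]
Hence on $\{t>T_\infty\}$ we have $f_i\to0$ in $L^2_\loc$, and the series
$v=-\sum v_i$ converges in $H^1_\loc$ and has rate $\tau$. Finally,
$f_i=f+d^s(v_0+\dots+v_{i-1})$ gives $f=d^sv$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first reduce the problem to an arbitrarily small neighborhood of infinity.

\begin{lemma}\label{lem:inward}
Let $n\geq3$ and $z>1$, and let $\Omega$ and $f$ satisfy the hypotheses in
Definition~\ref{def:sinj}. Suppose $f=d^sv_\infty$ near infinity, with
$v_\infty\in H^1_\loc$ decaying to order $z-1$. Then $f=d^sv$ on $\Omega$, with
$v\in H^1_\loc(\Omega)$ equal to $v_\infty$ near infinity.
\end{lemma}

\begin{proof}
Cut off $v_\infty$ to a neighborhood of infinity and subtract its symmetric
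derivative from $f$. By Lemma~\ref{lem:int} this preserves $If=0$. So we may
assume that $f=0$ on $\{\Psi>c_2\}$, for some $c_2>c$.

The normalized gradient flow of $\Psi$ identifies $\Omega$ with
$(c,\infty)_t\times Y'$, where $t=\Psi$ and $Y'$ is closed. Let $c<c_1<c_2$.
Choose $\beta\in C_c^\infty((c,\infty);[0,1])$ equal to $1$ on $[c_1,c_2+1]$,
and let $\nabla^\infty$ be the cone connection for some metric on $Y'$. The
Hessian of $t$ depends affinely on the connection, so
$\nabla=\beta(t)\nabla^g+(1-\beta(t))\nabla^\infty$ is admissible on
$\R\times Y'$.

For either $\nabla$ or $\nabla^g$, a critical point of $t$ along a geodesic is
a strict local minimum. So once $t$ increases it keeps increasing. It then
tends to infinity. For $\nabla$ this is Lemma~\ref{lem:escape}; for $\nabla^g$,
a limit of time translates of the geodesic would otherwise lie in a level set.
Thus the exterior geodesics in $\{t>c_1\}$ of the two connections have the same
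segments in $\{t\leq c_2\}$.

Proposition~\ref{prop:cyl} therefore applies to $f$ with every large $\tau$,
and gives a potential $v$ on $\{t>c_1+C_*/\tau\}$. By Lemma~\ref{lem:tail}(2),
$v(\theta)=-u^f(\theta)$ for almost every $\theta$ with $dt(\theta)>0$. This
shows that $v=0$ on $\{t>c_2\}$, so that $d^sv$ is the same for both
connections. It also shows that the potentials obtained from different $c_1$
and $\tau$ agree on overlaps. Their domains exhaust $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t=\log r$, so that $g=e^{2t}(dt^2+\tilde g(e^{-t}))$. Let $\beta$ be
smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. As
$T\to\infty$, the connections
\[
\beta(t-T)\nabla^g+(1-\beta(t-T))\nabla^\infty
\]
converge to $\nabla^\infty$, uniformly on $Z$ with each derivative. For large
$T$ they are admissible, and $\tau_0$ in Proposition~\ref{prop:cyl} can be
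taken to depend only on $m$ and $(Y,g_0)$. Set $z_0=\max(\tau_0+m,2)$.

A tensor of rank $m$ decays to order $z$ exactly when it has rate $z-m$ in
$L^2$. Let $f$ be as in Definition~\ref{def:sinj} with $z\geq z_0$, and take
$T$ so large that also $\{t>T\}\subset\Omega$. Proposition~\ref{prop:cyl} gives
$f=d^sv$ near infinity, where $v$ has rank $m-1$ and rate $z-m$, and so decays
to order $z-1$. Lemma~\ref{lem:inward} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
We use only that $I$ is s-injective at order $z$. The convex function $\Psi$
has a single critical point $o$, and $M\setminus\{o\}$ is convexly foliated.
Thus $f=d^sv$ away from $o$. Subtracting a potential tensor as above, we may
assume that $f$ and $v$ vanish near infinity. By strict convexity, geodesics
leave any given compact set in uniformly bounded time, so
$u^f\in L^2_\loc(SM)$. Since $v=-u^f$ on the hemispheres $\{d\Psi>0\}$, we get
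$v\in L^2(M)$. Then $d^sv-f\in H^{-1}_\loc$ is supported at $o$, and so it is
zero. As $d^s$ has injective symbol, $v\in H^1_\loc(M)$.
\end{proof}

\section{The decay threshold}\label{sec:threshold}

\subsection{The exact cone}
We will use the classical integral
\begin{equation}\label{eq:beta}
\cM(\mu,\nu):=\int_{-\pi/2}^{\pi/2}(\cos s)^{\mu-2}e^{i\nu s}\,ds
=\frac{2^{2-\mu}\pi\,\Gamma(\mu-1)}
{\Gamma(\frac{\mu+\nu}2)\Gamma(\frac{\mu-\nu}2)},
\qquad\operatorname{Re}\mu>1 .
\end{equation}
On the cone $(0,\infty)\times Y$, use the fiber variables $\lambda=\dot r$ and
$\omega=r\dot y$. Then
\[
d^s=\lambda\partial_r+r^{-1}\big(d^s_Y+|\omega|^2\partial_\lambda
-\lambda\,\omega\cdot\partial_\omega\big).
\]
Write $v=\sum_{j=0}^{m-1}\lambda^jv_j$, with $v_j$ of degree $m-1-j$ in
$\omega$, and put $v_j=0$ for $j\geq m$. The coefficient of $\lambda^{j+1}$ in
$d^sv$ is
\begin{equation}\label{eq:radial}
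\Big(\partial_r-\frac{m-1-j}{r}\Big)v_j
+\frac1r\big(d^s_Yv_{j+1}+(j+2)|\omega|^2v_{j+2}\big).
\end{equation}
The nonradial unit speed geodesics are given by $r=e^t/\cos s$ and
$\omega=(\cos s)\Phi_sw$ for $|s|<\pi/2$, with parameters
$(t,w)\in\R\times SY$. Their length element is $e^t(\cos s)^{-2}ds$. For a
tensor $f=r^{-z}F(\log r,\omega)$ not involving $\lambda$, this gives
\begin{equation}\label{eq:coneI}
If(t,w)=e^{(1-z)t}\int_{-\pi/2}^{\pi/2}(\cos s)^{z+m-2}
F(t-\log\cos s,\Phi_sw)\,ds .
\end{equation}

\begin{lemma}\label{lem:liouville}
Let $z>1$, $z\notin\E_m$. Let $f$ be a smooth symmetric $m$-tensor on the whole
cone with $|\nabla^lf|\leq C_lr^{-z-l}$ for all $l\geq0$. If $If=0$ on all
nonradial geodesics, then $f=d^sv$ with $v$ smooth and $|v|\leq Cr^{1-z}$.
\end{lemma}

\begin{proof}
Equate \eqref{eq:radial} to the coefficient of $\lambda^{j+1}$ in $f$, and
solve for $j=m-1,\dots,0$ by integrating from $r=\infty$. The integrals
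converge because $z+(m-1-j)>1$, and they give
$|\nabla^lv|\leq C_lr^{1-z-l}$. Hence $f-d^sv=r^{-z}F(\log r,\omega)$, where
$F$ is smooth and bounded on $\R\times SY$ and \eqref{eq:coneI} vanishes.

Fix $w$. The bounded function $(t,s)\mapsto F(t,\Phi_sw)$ on $\R^2$ is
annihilated by convolution with a measure having finite moments of all orders.
The corresponding Fourier multiplier is
$(\xi,\nu)\mapsto\cM(z+m-i\xi,\nu)$. It is smooth, and by \eqref{eq:beta} it
has no zeros with $\xi\neq0$. So the Fourier transform of our function is
supported in $\{\xi=0\}$. The function is then a polynomial in $t$, and, being
bounded, independent of $t$. Thus $F$ is a tensor on $Y$ satisfying
\eqref{eq:E}, and $F=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $D_\rho(r,y)=(\rho r,y)$, and put
\[
g_\rho=\rho^{-2}D_\rho^*g=dr^2+r^2\tilde g(x/\rho).
\]
This family is smooth in $1/\rho$ down to the exact cone $\rho=\infty$. With
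$t=\log r$, let $A^{(\rho)}$ be the operator $A_h$ for the connection of
$g_\rho$. Here we can take $k=m$, and $h$ will be fixed. Since $D_\rho$
preserves $G_h$, we have $D_\rho^*A_h=A^{(\rho)}D_\rho^*$, where $A_h$ refers
to $g$. Set
\[
\Sigma=\{0\leq t\leq1\},\quad\Sigma'=\{-1<t<2\},\quad
\|f\|_*=\int_{\{t>-2\}}|f|_{g_\infty}\,dr\,dy .
\]

\begin{lemma}\label{lem:reg}
Suppose $n\geq3$ and the link has no conjugate points within distance
$\leq\pi/2$. For a sufficiently small fixed $h$, and uniformly for large
$\rho\leq\infty$,
\[
\|A^{(\rho)}f\|_{H^1(\Sigma)}\leq C\big(\|f\|_{L^2(\Sigma')}+\|f\|_*\big).
\]
If $A^{(\rho)}f=0$ on $\Sigma'$, then $\|f\|_{C^l(\Sigma)}\leq C_l\|f\|_*$ for
every $l$.
\end{lemma}

\begin{proof}
For the exact cone, the exponential map of \eqref{eq:bar} at $(x,y)$ is
\[
(x',y')\mapsto\Big(x\cos|y'|+x'\frac{\sin|y'|}{|y'|},\ \exp_yy'\Big).
\]
By the hypothesis and compactness, it is a local diffeomorphism for
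$|y'|\leq\pi/2+\epsilon$, for some $\epsilon>0$. A direction in the support of
$\chi$, normalized by $|y'|=1$, has $|x'|\leq h^{1/2}x$. Its geodesic crosses
$x=0$ transversally at $\bar s=\pi/2+O(h^{1/2})$, and $x$ never exceeds
$\sqrt{1+h}$ times its initial value. Fix $h$ so small that the crossing occurs
before $\pi/2+\epsilon/2$. Since $\tilde f=0$ in $x<0$, we can cut off the
integral of \eqref{eq:barint} smoothly between $\pi/2+\epsilon/2$ and
$\pi/2+\epsilon$ without changing it. For base points in $\Sigma'$, the same
cutoff works for all large $\rho$, there are still no conjugate points on its
support, and the geodesics stay in $\{t>-2\}$.

Apply Lemma~\ref{lem:psdo} to $\bar\nabla$, with an auxiliary metric which is
smooth across $x=0$. Over $\Sigma'$, the maps $\tilde f\mapsto A^{(\rho)}f$
form a family of pseudodifferential operators of order $-1$, continuous in
$1/\rho$. Their principal symbols are injective by Lemma~\ref{lem:infinity}.
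Their kernels are smooth off the diagonal, including at $x=0$, which gives the
first estimate. The second is interior elliptic regularity, as $\|f\|_*$
controls the $L^1$ norm of $\tilde f$, and hence a negative Sobolev norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Let $f$ be as in Definition~\ref{def:sinj}. We may assume $z<z_0$, and by
Lemma~\ref{lem:inward} we need only work near infinity. As $z>1$, the tensors
$\rho^{z-m}D_\rho^*f$ are bounded in $L^2(\Sigma')$ and in $\|\cdot\|_*$. By
Lemma~\ref{lem:reg}, $Q_hf\in H^1_\loc$ decays to order $z-1$, and $d^sQ_hf$ to
order $z$. Replace $f$ by $f+d^sQ_hf$. By Lemma~\ref{lem:int} and
\eqref{eq:gauge}, now $If=0$ and $A_hf=0$ near infinity. By
Lemma~\ref{lem:reg}, $f$ is smooth there and $|f|_g=O(r^{-z})$. In particular
$If$ is continuous, by \eqref{eq:barint}, and vanishes on all exterior
geodesics near infinity.

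We improve the decay by a scaling and compactness argument, of the kind used
for elliptic equations in \cite{Sim}. Put
\[
\mathsf m_{z'}(T)=\sup_{\log r\geq T}r^{z'}|f|_g .
\]
We claim that there is $L$ such that
\begin{equation}\label{eq:halve}
\mathsf m_{z'}(T)\leq\tfrac12\mathsf m_{z'}(T-L)\qquad
\text{for all }T\geq2L
\end{equation}
and all $z'\in[z,z_0]$ for which $|f|_g=O(r^{-z'})$.

Otherwise, taking $L=j\to\infty$, we find $z_j\in[z,z_0]$ and points
$(\rho_j,y_j)$ with $\rho_j\geq e^{2j}$, such that suitable constant multiples
$f_j$ of $D_{\rho_j}^*f$ satisfy
\[
|f_j(1,y_j)|_{g_{\rho_j}}=1,\qquad
|f_j|_{g_{\rho_j}}\leq2r^{-z_j}\quad\text{for }r\geq e^{-j}.
\]
Apply Lemma~\ref{lem:reg} at every scale. After passing to a subsequence,
$z_j\to z_\infty\geq z$, and $f_j$ converges in $C^\infty_\loc$ to a tensor
$f_\infty\neq0$ on the whole cone, with
$|\nabla^lf_\infty|\leq C_lr^{-z_\infty-l}$.

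By \eqref{eq:bar}, the geodesics of $g_{\rho_j}$ with given nonradial initial
data converge to those of the cone, up to their transversal intersections with
$x=0$. There $|\tilde f_j|\leq Cx^{z-2}$, which is integrable in $x$. By
dominated convergence, $If_\infty=0$ on nonradial geodesics, and
$Q_hf_\infty=0$. Since $z_\infty\notin\E_m$, Lemma~\ref{lem:liouville} gives
$f_\infty=d^sv$ with $v\to0$ at infinity. Then $v=-Q_hf_\infty=0$, a
contradiction.

By \eqref{eq:halve}, $|f|_g=O(r^{-z'})$ with $z'\in[z,z_0]$ implies
$|f|_g=O(r^{-z'-(\log2)/L})$. After finitely many steps $f$ decays to order
$z_0$, and Theorem~\ref{thm:main} applies.

(2) Let $z'\in\E_m$, $z'\geq z$, with associated tensor $F$. By
\eqref{eq:coneI}, $f=r^{-z'}F(\omega)$ integrates to zero over all exterior
geodesics in $\{r>R\}$, for $R$ large. Suppose $f=d^sv$, with $v$ decaying to a
positive order. Then the expressions \eqref{eq:radial} all vanish. For
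$j=m-1,\dots,0$ in turn, $v_j$ is $r^{m-1-j}$ times a tensor on $Y$, and hence
zero. This contradicts $F\neq0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:E}}
Let $X$ be the generator of $\Phi_s$. Let $\nv$ and $\nh$ be the vertical and
horizontal gradients on $SY$, and $\mathcal R$ the curvature operator in the
Jacobi equation. Norms and inner products are those of $L^2(SY)$. We use the
following identities from \cite[Section~2]{PSU}, with $\dim Y=n-1$:
\begin{gather}
[X,\nv]=-\nh,\qquad[X,\nh]=\mathcal R\nv,\label{eq:comm}\\
(\nh U,\nv U')-(\nv U,\nh U')=(n-2)(XU,U').\label{eq:div}
\end{gather}

Suppose that $F\neq0$ satisfies \eqref{eq:E}; we may take it real. Put
$\mu=z+m$ and $\phi(s)=(\cos s)^{\mu-2}$. Then \eqref{eq:E} reads
$\cM(\mu,-iX)F=0$. By \eqref{eq:beta} and the spectral theorem, this is
equivalent to the existence of an orthogonal decomposition
\begin{equation}\label{eq:spec}
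F=\sum_{|\nu|\in\{\mu,\mu+2,\mu+4,\dots\}}F_\nu,\qquad XF_\nu=i\nu F_\nu .
\end{equation}
Each $F_\nu$ is smooth. Indeed, the zeros of $\cM(\mu,\cdot)$ are simple, so
$F_\nu$ is a constant multiple of
\[
\int_{-\pi/2}^{\pi/2}\phi_\nu(s)\,F\circ\Phi_s\,ds,\qquad
\phi_\nu(s)=\int_{-\pi/2}^s\phi(s')e^{i\nu(s'-s)}ds',
\]
because $\int\phi_\nu(s)e^{i\xi s}ds=i\cM(\mu,\xi)/(\xi-\nu)$.

\begin{proof}[Proof of (1)]
A weakly mixing flow has no nonzero eigenvalues. If the curvature is
nonpositive, \eqref{eq:comm} gives
\[
\|\nh F_\nu\|^2=-((X-i\nu)\nv F_\nu,\nh F_\nu)
=(\nv F_\nu,\mathcal R\nv F_\nu)\leq0 .
\]
Then \eqref{eq:div} gives $(XF_\nu,F_\nu)=0$. So every $F_\nu$ vanishes, a
contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose $\mu>(m+1)\kappa$. Lift $F$ to the sphere, restrict it to a great
2-sphere on which it is nonzero, and rescale that sphere to radius one. The
frequencies of $F$, that is, the eigenvalues of $-iX$ occurring in it, are now
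integers of modulus at least $m+2$. As $F$ is real, there is a smallest
positive one, $\nu_0$.

The vector field $X$ and the generator $\Theta$ of the fiber rotation generate
an action of $\mathfrak{so}(3)$. We can write $\Theta=E_++E_-$, where $E_\pm$
shifts frequencies by $\pm1$, and the lowering operator $E_-$ is injective on
positive frequencies. Since $F$ is an $m$-tensor,
\[
\prod_{j=0}^m\big(\Theta-i(m-2j)\big)F=0 .
\]
The negative frequencies of $F$ contribute only frequencies $\leq-1$ to the
left side. So its component of frequency $\nu_0-m-1\geq1$ is
$E_-^{m+1}F_{\nu_0}\neq0$, a contradiction.

On the sphere of radius $1/\kappa$ in $\R^n$, fix a vector $e\neq0$ and put
$E(y,\omega)=(\omega+i\kappa y)\cdot e$. Then $XE=i\kappa E$. The function
$F=\operatorname{Im}E^{m+1}$ is nonzero, and its terms have degrees
$m,m-2,\dots$ in $\omega$. Multiplying them by powers of $|\omega|^2$ makes it
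an $m$-tensor. It satisfies \eqref{eq:spec} with $\mu=(m+1)\kappa$.
\end{proof}

\begin{proof}[Proof of (3)]
We use a Pestov identity on $(-\pi/2,\pi/2)\times SY$; all $s$-integrals
without limits are over this interval. Let $P=\partial_s+X$ and
\[
U(s)=\int_{-\pi/2}^s\phi(s')\,F\circ\Phi_{s'-s}\,ds'=\sum_\nu\phi_\nu(s)F_\nu .
\]
Then $PU=\phi F$, and by \eqref{eq:E}, $U=O((\cos s)^{\mu-1})$ in
$C^\infty(SY)$. By \eqref{eq:comm},
\[
P\nv U=\phi\nv F-\nh U,\qquad P\nh U=\phi\nh F+\mathcal R\nv U .
\]
Integrating $\partial_s(\nv U,\nh U)$ and using \eqref{eq:div}, we find
\[
\int\big(\|P\nv U\|^2-(\mathcal R\nv U,\nv U)\big)ds+(n-2)\int\phi\,(XU,F)\,ds
=\int\|\phi\nv F\|^2ds .
\]
All terms are finite, since $\nv F=0$ if $m=0$, and $\mu>2$ if $m=1$. The first
integral is an average of index forms of vector fields vanishing at the ends of
geodesics of length $\pi$, so it is nonnegative. For $m\leq1$ we have
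$\|\nv F\|^2=m(n-2)\|F\|^2$. Therefore
\begin{equation}\label{eq:pestov}
\int\phi\,(XU,F)\,ds\leq\int m\|\phi F\|^2ds .
\end{equation}

Suppose $\mu\geq2$. Write $XU=\phi F-\partial_sU$ and integrate by parts twice,
using $\phi'=-(\mu-2)\phi\tan s$ and $2\phi(U,F)=\partial_s\|U\|^2$. This gives
\[
\int\phi\,(XU,F)\,ds=\int\|\phi F\|^2ds
+\frac{\mu-2}2\int\frac{\|U\|^2}{\cos^2s}\,ds,
\]
which contradicts \eqref{eq:pestov} both for $m=0$ and for $m=1$.

There remains the case $m=0$, $1<\mu<2$. The left side of \eqref{eq:pestov} is
$\sum_\nu H_\nu\|F_\nu\|^2$, where $H_\nu=i\nu\int\phi\,\phi_\nu\,ds$ and
$H_{-\nu}=\overline{H_\nu}$. Let $\nu=\mu+2l$. Substitution in
$\phi_\nu'+i\nu\phi_\nu=\phi$ shows that
\[
\phi_\nu(s)=-i(\cos s)^{\mu-1}\sum_{j=0}^lp_je^{-i(2j+1)s},
\]
where
\[
p_0=\frac1{\mu-1+l},\qquad p_{j+1}=-\frac{l-j}{\mu-2+l-j}\,p_j
\quad(0\leq j<l).
\]
Hence $H_\nu=\nu\sum_jp_j\cM(2\mu-1,2j+1)$. The sign of $p_j$ is $(-1)^j$. By
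\eqref{eq:beta}, $\cM(2\mu-1,2j+1)$ has the sign of $\Gamma(\mu-1-j)$, which is
also $(-1)^j$. So every $H_\nu$ is positive, again contradicting
\eqref{eq:pestov}.
\end{proof}

\end{document}
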